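\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\begin{center}
{\large Group maps from initial intervals into non-abelian groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $N(k)$ be the least order of a non-abelian group $G$ admitting an injection $\varphi\colon\{1,\ldots,k\}\to G$ with $\varphi(ab)=\varphi(a)\varphi(b)$ whenever $ab\le k$. The Forcade--Pollington conjecture, proved by Campbell in 2026, says that $N(k)>k$. We prove that $N(k)\ge 6k/5$ for every $k$, with equality exactly when $k=5$. We then prove that
\[
\liminf_{k\to\infty}\frac{N(k)}{k}\ \ge\ \frac{21+6\log 2}{2\pi^2}=1.2745\ldots,
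\]
which exceeds the constant $12/\pi^2=1.2158\ldots$ obtained by counting reduced fractions. The main tool is an equidistribution theorem for the divisors of a product of two typical integers, in which the two factors may depend on each other arbitrarily.
\end{abstract}

\section{Introduction}

A finite piece of the multiplication table of the integers can often be completed to the table of a finite group. Such completions arise in the study of discrete logarithms, lattice tilings and Graham's gcd problem \cite{CCP,FP}. We ask how large the group must be before it can fail to be commutative.

Write $[k]=\{1,\ldots,k\}$. By a \emph{group map} on $[k]$ we mean an injection $\varphi$ of $[k]$ into a finite group $G$ such that
\[
\varphi(ab)=\varphi(a)\varphi(b)\qquad\text{whenever } ab\le k.
\]
The term is that of Forcade and Pollington \cite{FP}, except that we allow $|G|>k$. Let $N(k)$ be the least order of a non-abelian group that admits a group map on $[k]$. Forcade and Pollington conjectured that $N(k)>k$. The question was publicized by Guy \cite{Guy} and settled by Campbell \cite{Campbell} in 2026.

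In Section \ref{secuniform} we find the best constant that is valid for all $k$:
\begin{equation}\label{uniform}
N(k)\ge \frac{6k}{5},\qquad\text{with equality if and only if }k=5.
\end{equation}
In Section \ref{secasymptotic} we show that
\begin{equation}\label{asymptotic}
N(k)\ge\left(\frac{21+6\log 2}{2\pi^2}-o(1)\right)k\qquad(k\to\infty).
\end{equation}
Thus, for large $n$, a group operation on $[n]$ is commutative as soon as it agrees with ordinary multiplication on products up to $0.785\,n$. Dihedral groups give $N(k)\le(2+o(1))k$, and we do not close the gap between this and \eqref{asymptotic}.

The earlier results on commutativity that we know of all concern $|G|=k$. Chandler \cite{Chandler} treated odd $k$. According to \cite{Campbell,Guy}, Chandler and Hickerson showed that the center of a counterexample would have index $4$, $6$ or $8$, and Hickerson excluded $k\le 9696$. Campbell's idea is that the reduced fractions with numerator and denominator up to about $\sqrt k$ have distinct images in an abelian subgroup. We obtain \eqref{uniform} from this idea and a sharper count, without using Hickerson's result. These fractions number only $(6/\pi^2+o(1))k$, so counting them gives no more than $N(k)\ge(12/\pi^2-o(1))k$. For \eqref{asymptotic} we admit larger fractions, whose images may coincide, and we bound the coincidences by moving prime factors between the two fractions involved.

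\begin{remark}
Whether a group map with $|G|=k$ exists at all is a separate question, raised in \cite{FLP}. The first $k$ for which there is none is $195$ \cite{FP}. See \cite{CCP,WW} for the associated coloring problem.
\end{remark}

\section{A sharp uniform bound}\label{secuniform}

Throughout, $\varphi\colon[k]\to G$ is a group map and $p$ denotes a prime. Note that $\varphi(1)$ is the identity, and that $\varphi(a)$ commutes with $\varphi(b)$ when $ab\le k$. Let $R(A,B)$ be the number of coprime pairs in $[A]\times[B]$. The first lemma is the argument of \cite[Lemmas 2 and 3]{Campbell}, applied to a more general rectangle.

\begin{lemma}\label{lemrectangle}
Let $A\ge B$ be positive integers such that $AB\le k$ and $(B,A]$ contains at most one prime. Then $G$ has an abelian subgroup of order at least $R(A,B)$.
\end{lemma}

\begin{proof}
The subgroup $\langle\varphi(1),\ldots,\varphi(A)\rangle$ is generated by the $\varphi(p)$ with $p\le A$. Two distinct such primes have product at most $AB$, so the subgroup is abelian. Suppose that $\varphi(a)\varphi(b)^{-1}=\varphi(c)\varphi(d)^{-1}$ for coprime pairs $(a,b),(c,d)\in[A]\times[B]$. Then $\varphi(ad)=\varphi(bc)$, so $ad=bc$ and $(a,b)=(c,d)$.
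\end{proof}

Let $\Phi(t)$ be the sum of Euler's totient function over $[t]$. We use the known numerical fact that Sylvester's inequality $\Phi(t)>3t^2/\pi^2$ holds for every positive integer $t<820$; see \cite{OEIS}.

\begin{lemma}\label{lemcount}
For each $k\ne5$ there are $A,B$ as in Lemma \ref{lemrectangle} with $R(A,B)>3k/5$.
\end{lemma}

\begin{proof}
We first try $B=\lfloor\sqrt k\rfloor$, with $A=B$ if $k<B(B+1)$ and $A=B+1$ otherwise. Then
\[
AB\le k<AB+A\qquad\text{and}\qquad R(A,B)=\Phi(A)+\Phi(B)-1.
\]

\noindent{\bf Case 1:} $B\ge700$. We sieve exactly by the primes up to $19$ and use the union bound for the others. For $d>1$ the product $\lfloor A/d\rfloor\lfloor B/d\rfloor$ lies between $AB/d^2-(A+B)/d$ and $AB/d^2$. Hence $R(A,B)\ge c_1AB-c_2(A+B)$, where
\begin{align*}
c_1&=\prod_{p\le19}(1-p^{-2})-\sum_{p>19}p^{-2}>0.61423-0.01032>0.6039,\\
c_2&=\frac12\prod_{p\le19}(1+p^{-1})+\frac12\prod_{p\le19}(1-p^{-1})-1<0.885.
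\end{align*}
Here we used $\sum_p p^{-2}=0.452247\ldots$. Since $0.0039B>2.37$, we get $R(A,B)>0.6(AB+A)$.

\medskip
\noindent{\bf Case 2:} $80\le B<700$. By Sylvester's inequality,
\[
R(A,B)>\frac{6}{\pi^2}AB-1>0.6AB+0.632A-1>0.6(AB+A).
\]

\noindent{\bf Case 3:} $B<80$. The values $\Phi(1),\ldots,\Phi(80)$, read by rows, are
{\small
\[
\begin{array}{rrrrrrrrrr}
1&2&4&6&10&12&18&22&28&32\\
42&46&58&64&72&80&96&102&120&128\\
140&150&172&180&200&212&230&242&270&278\\
308&324&344&360&384&396&432&450&474&490\\
530&542&584&604&628&650&696&712&754&774\\
806&830&882&900&940&964&1000&1028&1086&1102\\
1162&1192&1228&1260&1308&1328&1394&1426&1470&1494\\
1564&1588&1660&1696&1736&1772&1832&1856&1934&1966
\end{array}
\]}%
Comparing $\Phi(A)+\Phi(B)-1$ with $3k/5$, we find that the first choice of $(A,B)$ fails only for $k=5$ and for the values in the next table. For those values the table gives a pair that works.
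{\small
\[
\begin{array}{l|c|r||l|c|r}
k&(A,B)&R&k&(A,B)&R\\ \hline
15,\ 19&(5,3)&12&499\text{--}505&(23,21)&310\\
35,\ 39\text{--}41&(7,5)&26&599&(25,23)&370\\
99,\ 105\text{--}109&(11,9)&68&805\text{--}811&(29,27)&498\\
152\text{--}155&(13,11)&98&925\text{--}929&(31,29)&576\\
239,\ 252\text{--}255&(17,14)&156&1319\text{--}1331&(37,35)&814\\
265\text{--}271&(17,15)&166&1632\text{--}1639&(41,39)&1002\\
339\text{--}341&(19,17)&214&1805&(43,41)&1112\\
482,\ 483&(23,20)&296&&&
\end{array}
\]}%
This covers every $k\ne5$.
\end{proof}

\begin{theorem}\label{thmuniform}
For every $k$ we have $N(k)\ge6k/5$, with equality if and only if $k=5$.
\end{theorem}

\begin{proof}
If $k\ne5$, then Lemmas \ref{lemrectangle} and \ref{lemcount} give an abelian subgroup of order greater than $3k/5$. If $G$ is non-abelian, this subgroup has index at least $2$, so $|G|>6k/5$.

For $k=5$, send $1,2,4$ to the identity, a $3$-cycle and its square in the symmetric group $S_3$, and send $3,5$ to distinct transpositions. This is a group map. All smaller groups are abelian, so $N(5)=6$.
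\end{proof}

\section{An asymptotic improvement}\label{secasymptotic}

We first prove three lemmas that do not involve groups. Their outcome, Lemma \ref{lemdivisors}, is that the divisors of $mm'$ near $m$ are evenly spread on the logarithmic scale whenever $m$ and $m'$ are each typical. It is essential that this hold for \emph{all} pairs of typical integers, because the pairs to which we apply it are selected by $\varphi$.

The second moment estimate in Step 1 below, and the weighting by the number of prime factors in Lemma \ref{lemfourier}, are techniques from the work of Maier and Tenenbaum \cite{MT} and Hall and Tenenbaum \cite{HT}. Common subset sums of \emph{independent} Poisson samples are studied in \cite{BFJL,EFG}. For a set of real numbers, $|\cdot|$ denotes Lebesgue measure.

Let $\Pi$ be a Poisson process on $(1,\infty)$ with intensity $2\,dt/t$.

\begin{lemma}\label{lempoisson}
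Let $0<\varepsilon,\eta<1$ and $C\ge1$. There are $Y>1$ and a family $\mathcal E$ of finite subsets of $(1,Y]$, with $\PP(\Pi\cap(1,Y]\in\mathcal E)>1-\eta$, having the following property. If $X,X'\in\mathcal E$ and $|x|\le C$, then there are subset sums $\sigma$ of $X$ and $\sigma'$ of $X'$ with $|\sigma-\sigma'-x|<\varepsilon$.
\end{lemma}

\begin{proof}
Implied constants may depend on $\varepsilon$ and $\eta$. For $s\ge1$, let $V_s(X)$ be the union of the intervals $[\sigma,\sigma+\varepsilon)$ over the subset sums $\sigma$ of $X\cap(1,s]$. Put $V_s=V_s(\Pi)$.

\medskip
\noindent{\bf Step 1:} We show that, uniformly for $s\ge1$ and $\lambda>0$,
\begin{equation}\label{tails}
\PP(|V_s|<\lambda s)\ll\lambda^{1/2},\qquad \PP(V_s\not\subset[0,\lambda s])\ll\lambda^{-2}.
\end{equation}
The second bound holds because the sum of all points of $\Pi\cap(1,s]$ has second moment $O(s^2)$.

For the first, let $q$ be the proportion of ordered pairs of subsets of $\Pi\cap(1,s]$ whose sums differ by less than $\varepsilon$. The average of the indicator functions of the intervals $[\sigma,\sigma+\varepsilon)$ has integral $\varepsilon$, and its square has integral at most $\varepsilon q$. So $|V_s|\ge\varepsilon/q$ by Cauchy--Schwarz.

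Put $J=\lfloor\log s\rfloor$. For $0\le j\le J$, the number $n_j$ of points in $(se^{-j},s]$ is Poisson with mean $2j$. Condition on the numbers of points in the blocks $(se^{-j-1},se^{-j}]$, $0\le j<J$, and in $(1,se^{-J}]$. The points may then be taken independent, with density $O(e^j/s)$ in block $j$. A proportion $2^{-n_j}$ of the pairs of subsets agree above $se^{-j}$. If such a pair differs in block $j$, its sums are within $\varepsilon$ with probability $O(e^j/s)$. For $j=J$ this last bound is trivial. The conditional expectation of $sq$ is therefore $O(\sum_{j\le J}e^j2^{-n_j})$, and
\[
\EE\,(sq)^{1/2}\ll\sum_{j\le J}e^{j/2}\,\EE\,2^{-n_j/2}=\sum_{j\le J}e^{(\sqrt2-3/2)j}\ll1.
\]
Markov's inequality completes the proof of \eqref{tails}.

\medskip
\noindent{\bf Step 2:} Call $s$ \emph{regular} if $|V_s|\ge s/K$ and $V_s\subset[0,Ks]$. By \eqref{tails} we can fix $K\ge1$ so that each $s$ is regular with probability at least $1-\eta/8$. Let $n$ be a large integer, and put $D=10Ks$ and $s^+=(3/2)^nD$.
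\begin{itemize}
\item Call $s$ \emph{rich} if $\big|[4Ks,2s^+]\setminus V_{s^+}\big|<6^{-n}s$.
\item Call $s$ \emph{poor} if there is no point in $(D,s^+]$, or $|V_s|<6^{-n}s$, or $V_s\not\subset[0,s^+/2]$.
\end{itemize}
Since $6^{-1/2}<4/9$, it follows from \eqref{tails} that
\begin{equation}\label{poor}
\PP(s\text{ is poor})\ll(4/9)^n.
\end{equation}
We claim that, for all sufficiently large $n$ and uniformly in $s$,
\begin{equation}\label{rich}
\PP\big(s\text{ is rich}\ \big|\ \Pi\cap(1,s]\big)\ge2^{-n}\qquad\text{whenever $s$ is regular.}
\end{equation}

Let $r=\lceil n^{2/3}\rceil$. With probability $e^{-O(r\log r)}$ there are exactly $2r+13$ points in $(Ks,10Ks]$ and, in a random labelling, the last $r+13$ lie in $(Ks,2Ks]$. Condition on this. The points are independent, with densities proportional to $1/t$ on their ranges.

If $\xi\in[2Ks,10Ks]$, then $\xi-V_s$ is a subset of $[Ks,10Ks]$ of measure at least $s/K$. It contains each of the first $r$ points with probability at least some $c=c(K)>0$. So, with probability at least $1/2$, the union $V'$ of the translates of $V_s$ by these points covers $[2Ks,10Ks]$ up to measure $16Kse^{-cr}$. Suppose that it does. If $\xi\in[4Ks,11Ks]$ and $t$ is one of the next $r$ points, then $\PP(\xi-t\notin V')\le24e^{-cr}$. So, with probability at least $1/2$, the translates of $V'$ by these points cover $[4Ks,11Ks]$ up to measure $14Ks(24e^{-cr})^r$.

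Now suppose that a set covers $[\alpha,\alpha+\lambda]$ up to measure $\mu$, and that $0<t\le\lambda$. Its union with its translate by $t$ then covers $[\alpha,\alpha+\lambda+t]$ up to measure $2\mu$. Using the remaining $13$ points in this way, we increase the length of our interval from $7Ks$ to at least $2D$. With probability $(5/9)^n$, each of the intervals $((3/2)^{i-1}D,(3/2)^iD]$, $1\le i\le n$, contains a point. Using one point from each in turn, we reach length at least $2(3/2)^iD$ after the $i$th step. Hence, with probability at least $(5/9)^ne^{-o(n)}$,
\[
\big|[4Ks,2s^+]\setminus V_{s^+}\big|\le2^{n+13}\cdot14Ks(24e^{-cr})^r.
\]
As $r^2\ge n^{4/3}$, the right side is less than $6^{-n}s$ for large $n$. This proves \eqref{rich}.

\medskip
\noindent{\bf Step 3:} Put $s_0=C$, $s_{i+1}=s_i^+$ and $Y=s_M$. Let $\mathcal E$ be the event that, among $s_0,\ldots,s_{M-1}$, at least $2^{-n}M/4$ are rich and fewer than $2^{-n}M/4$ are poor.

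At least half of these scales are regular, with probability at least $1-\eta/4$. The richness of $s_i$ is determined by $\Pi\cap(1,s_{i+1}]$, so the variables
\[
\mathbf 1_{\{s_i\text{ rich}\}}-\PP\big(s_i\text{ rich}\mid\Pi\cap(1,s_i]\big)
\]
are martingale differences, and their sum has variance at most $M$. By \eqref{rich} with Chebyshev's inequality, and \eqref{poor} with Markov's inequality, $\mathcal E$ fails with probability at most
\[
\eta/4+16\cdot4^n/M+O\big((8/9)^n\big).
\]
We choose $n$, and then $M$, to make this less than $\eta$.

If $X,X'\in\mathcal E$, then some $s=s_i$ is rich for $X$ and not poor for $X'$. Take $t\in X'\cap(D,s^+]$. Since $|x|\le s$, the set $t+x+V_s(X')$ lies in $[4Ks,2s^+]$. It has measure at least $6^{-n}s$, so it meets $V_{s^+}(X)$. This gives $\sigma$ and $\sigma'$.
\end{proof}

An integer is \emph{$z$-smooth} if it has no prime factor above $z$. Let $\mathbf m_z=\prod_{p\le z}p^{\alpha_p}$, where the $\alpha_p\ge0$ are independent random integers with
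\begin{equation}\label{model}
\PP(\alpha_p\ge j)=\frac{2}{(p+1)p^{j-1}}\qquad(j\ge1).
\end{equation}
This is the limiting law of the $z$-smooth part of $ab$ for a random coprime pair $(a,b)$.

\begin{lemma}\label{lemfourier}
For each $\eta>0$ there is $C\ge1$ such that the following holds for all large $z$, with $L=\log z$. There is a set $\mathcal A_z$ of $z$-smooth integers not exceeding $z^C$ such that $\PP(\mathbf m_z\in\mathcal A_z)>1-\eta$ and, for all $m,m'\in\mathcal A_z$,
\begin{equation}\label{decay}
\int_{R\le|\theta|\le L^{1.004}}|\widehat\nu(\theta)|\,d\theta\le CR^{-1/30}\qquad(R\ge1).
\end{equation}
Here $\nu$ is the law of $L^{-1}\log(d/m)$ for a uniformly chosen divisor $d$ of $mm'$, and $\widehat\nu(\theta)=\int e^{i\theta y}\,d\nu(y)$.
\end{lemma}

\begin{proof}
Put $\kappa(x)=\cos^2x+\frac13\sin^{14}x$. This is a cosine polynomial in $2x$ with constant term $\frac12+\frac13\binom{14}{7}2^{-14}<\frac47$. Using $1-7\cos^2x\le\sin^{14}x$, we see that
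\begin{equation}\label{kappa}
|\cos x|\le\kappa(x)^{1/2},\qquad \tfrac13|4\cos^2x-1|\le\kappa(x).
\end{equation}
Write $x_p=\theta\log p/(2L)$. For integers $1\le j\le0.995\log L$, define
\begin{gather*}
P_j=\{p:Le^{-j}<\log p\le L\},\qquad B_j=\{\theta:e^{1.01j}\le|\theta|\le e^{1.01(j+1)}\},\\
F_j(m,\theta)=\prod_{p\in P_j,\ p\mid m}\kappa(x_p).
\end{gather*}

The function $|\widehat\nu|$ is a product of factors at most $1$, one for each prime dividing $mm'$. The factor is $|\cos x_p|$ for a prime of exponent one, and $\frac13|4\cos^2x_p-1|$ for a prime of exponent two. With probability $1-o(1)$, no $p^2$ with $\log p>L^{0.005}$ divides $\mathbf m_z$. If $m$ and $m'$ both have this property, then \eqref{kappa} gives
\begin{equation}\label{separate}
|\widehat\nu(\theta)|\le F_j(m,\theta)^{1/2}F_j(m',\theta)^{1/2},
\end{equation}
whether or not $m$ and $m'$ have common factors.

By the prime number theorem, $\sum_{p\le y}1/p=\log\log y+c+O((\log y)^{-2})$ for a constant $c$. For $\theta\in B_j$ and $1\le r\le7$, partial summation gives
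\[
\sum_{p\in P_j}\frac{\cos(2rx_p)}{p}=\int_{e^{-j}}^{1}\frac{\cos(r\theta t)}{t}\,dt+O\left(1+\frac{|\theta|e^j}{L^2}\right)=O(1),
\]
since $e^j\le|\theta|\le3L^{1.005}$ and $e^j\le L^{0.995}$. Let $\omega_j$ be the number of primes of $P_j$ dividing $\mathbf m_z$. The constant term of $\frac74\kappa-1$ is negative, so for $\theta\in B_j$ we have
\[
\EE\big[(7/4)^{\omega_j}F_j(\mathbf m_z,\theta)\big]\le\exp\Bigg(\sum_{p\in P_j}\frac{2}{p+1}\Big(\frac74\kappa(x_p)-1\Big)\Bigg)\ll1.
\]
As $1.9\log(7/4)>1.06$, it follows that
\[
\EE\left[\mathbf 1_{\{\omega_j\ge1.9j\}}\int_{B_j}F_j(\mathbf m_z,\theta)\,d\theta\right]\ll e^{-0.05j}.
\]
The variable $\omega_j$ is a sum of independent indicators with mean $2j+O(1)$, so $\PP(\omega_j<1.9j)$ is exponentially small in $j$. Thus the inequality
\begin{equation}\label{band}
\int_{B_j}F_j(m,\theta)\,d\theta\le e^{-0.04j}
\end{equation}
fails for $m=\mathbf m_z$ with probability exponentially small in $j$, uniformly in $z$. Also $\EE\log\mathbf m_z\ll L$.

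Let $\mathcal A_z$ consist of the $z$-smooth $m\le z^C$ that satisfy the above condition on squares and satisfy \eqref{band} for $j_0\le j\le0.995\log L$. If $j_0$ and $C$ are large in terms of $\eta$, this set has the required probability. For $j\ge j_0$, Cauchy--Schwarz with \eqref{separate} gives $\int_{B_j}|\widehat\nu|\le e^{-0.04j}$. These sets $B_j$ cover $e^{1.01j_0}\le|\theta|\le L^{1.004}$, and $|\widehat\nu|\le1$ for smaller $|\theta|$. So \eqref{decay} holds if $C$ is large enough in terms of $j_0$.
\end{proof}

Lemma \ref{lemfourier} will give the divisors a slowly varying density, but it does not prevent that density from vanishing at $m$. This is where we need Lemma \ref{lempoisson}.

\begin{lemma}\label{lemdivisors}
For each $0<\eta<1$ there are $Z$ and a finite set $\mathcal G$ of $Z$-smooth integers, with $\PP(\mathbf m_Z\in\mathcal G)>1-\eta$, having the following property. For all $m,m'\in\mathcal G$ there is $\Lambda>0$ such that
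\[
\Big|\#\{d\mid mm':\log(d/m)\in I\}-\Lambda|I|\Big|\le\eta\Lambda
\]
for every interval $I\subset[-3,3]$.
\end{lemma}

\begin{proof}
Take $C$ and $\mathcal A_z$ from Lemma \ref{lemfourier}, with $\eta/4$ in place of $\eta$. For $m_1,m_1'\in\mathcal A_z$ and the associated measure $\nu$, define the real function
\[
g(x)=\frac1{2\pi}\int_{|\theta|\le L^{1.004}}\widehat\nu(\theta)e^{-i\theta x}\,d\theta.
\]
By \eqref{decay} and $|\widehat\nu|\le1$, these functions are uniformly bounded and uniformly equicontinuous as $z,m_1,m_1'$ vary. Below, $o(1)$ refers to $z\to\infty$ and is uniform in $x,m_1,m_1'$.

Let $F$ be a fixed continuous integrable function whose transform $\widetilde F(\theta)=\int F(u)e^{-i\theta u}\,du$ has compact support. Fourier inversion and \eqref{decay} give
\[
L\int F\big(L(y-x)\big)\,d\nu(y)=\frac1{2\pi}\int\widetilde F(\theta/L)\widehat\nu(\theta)e^{-i\theta x}\,d\theta=g(x)\int F+o(1).
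\]
The indicator of a bounded interval lies between two such functions whose integrals are arbitrarily close, for example Selberg's majorant and minorant \cite{Vaaler}. Therefore
\begin{equation}\label{local}
L\,\nu(x+I/L)=|I|\,g(x)+o(1).
\end{equation}
Approximating endpoints by a finite grid shows that this is uniform over intervals $I\subset[-3,3]$. In particular, $g\ge-o(1)$ everywhere.

Since $\nu$ is a probability measure on $[-C,C]$, some interval $[x_0,x_0+1/L]$ with $|x_0|\le C$ has mass at least $1/(3CL)$. By \eqref{local} and equicontinuity, there is $0<\varepsilon<1$, depending only on $C$, such that for large $z$
\begin{equation}\label{positive}
g(x)\ge\frac1{5C}\qquad(|x-x_0|\le3\varepsilon).
\end{equation}

Take $Y$ and $\mathcal E$ from Lemma \ref{lempoisson}, for the parameters $\varepsilon$, $\eta/4$ and $C$, and put $Z=z^Y$. Write each $Z$-smooth integer as $m=m_1m_2$, where $m_1$ is its $z$-smooth part, and let $X(m)=\{L^{-1}\log p:p\mid m_2\}$. By \eqref{model} and Mertens' theorem, $X(\mathbf m_Z)$ converges in distribution to $\Pi\cap(1,Y]$, as a point process on $[1,Y]$. Let $\mathcal G$ consist of those $m$ for which
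\begin{itemize}
\item $m_1\in\mathcal A_z$;
\item $m_2$ is squarefree and has at most $M$ prime factors;
\item $X(m)$ is obtained from a member of $\mathcal E$ by moving its points through a total distance less than $\varepsilon$.
\end{itemize}
The last condition defines an open set of configurations containing $\mathcal E$. So we can fix $M$, independently of $z$, such that $\PP(\mathbf m_Z\in\mathcal G)>1-\eta$ for all large $z$.

Let $m=m_1m_2$ and $m'=m_1'm_2'$ belong to $\mathcal G$. For each of the at most $4^M$ divisors $d_2$ of $m_2m_2'$, put $x(d_2)=L^{-1}\log(m_2/d_2)$, and let $S=\sum_{d_2}g(x(d_2))$. With $\tau$ the divisor function, \eqref{local} gives
\begin{align*}
\#\{d\mid mm':\log(d/m)\in I\}&=\tau(m_1m_1')\sum_{d_2}\nu\big(x(d_2)+I/L\big)\\
&=\frac{\tau(m_1m_1')}{L}\big(S|I|+o(1)\big).
\end{align*}
By Lemma \ref{lempoisson} there are $u\mid m_2$ and $u'\mid m_2'$ with $|L^{-1}\log(u/u')-x_0|<3\varepsilon$. Applying \eqref{positive} to $d_2=m_2u'/u$, and $g\ge-o(1)$ to the other divisors, we get $S\ge1/(5C)-o(1)$. The lemma follows on fixing $z$ large and taking $\Lambda=\tau(m_1m_1')S/L$.
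\end{proof}

We return to the group map $\varphi$. Let $H$ be the subgroup generated by the $\varphi(p)$ with $p\le\sqrt k$. It is abelian.

\begin{lemma}\label{lemsubgroup}
As $k\to\infty$, uniformly over all group maps on $[k]$,
\[
|H|\ge\left(\frac{21+6\log2}{4\pi^2}-o(1)\right)k.
\]
\end{lemma}

\begin{proof}
Put $\ell=\log2$. Let $\Gamma$ be the group of positive rationals generated by the primes $p\le\sqrt k$. Let $\psi\colon\Gamma\to H$ be the homomorphism with $\psi(p)=\varphi(p)$. It agrees with $\varphi$ on $\Gamma\cap[k]$. For $v=a/b\in\Gamma$ in lowest terms, put $h(v)=\log(ab/k)$.

A \emph{collision} is a pair $v<v'$ in $\Gamma$ with $\psi(v)=\psi(v')$. For a collision with $v=a/b$ and $v'=c/d$ in lowest terms, put
\begin{equation}\label{defineU}
U=U(v,v')=\log\frac{bc}{k}=\frac12\left(h(v)+h(v')+\log\frac{v'}{v}\right).
\end{equation}
Write $v'/v=r/s$ in lowest terms. Then $s<r$ and $\psi(r)=\psi(s)$, so the injectivity of $\varphi$ forces $r>k$. Since $r\mid bc$, we conclude that
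\begin{equation}\label{Upositive}
U>0,\qquad\text{and if $U<\ell$, then $r=bc$ and $s=ad$.}
\end{equation}

Fix $0<\eta<1/3$ and $Q,T>1$, and take $Z$ and $\mathcal G$ from Lemma \ref{lemdivisors}. For a fixed bounded, piecewise continuous, compactly supported function $W$, we have
\begin{equation}\label{lattice}
\sum_{v\in\Gamma,\ |\log v|\le T}W(h(v))=\frac{6kT}{\pi^2}\int W(h)e^h\,dh+o(k).
\end{equation}
This is the usual count of coprime lattice points, with area element $\frac12ke^h\,dh\,d(\log v)$. The fractions involved have $a,b=O(\sqrt k)$, so only $O(k/\log k)$ of them lie outside $\Gamma$. If we also require that the $Z$-smooth part of $ab$ lie in $\mathcal G$, which is a congruence condition to a fixed modulus, then the main term is multiplied by $\PP(\mathbf m_Z\in\mathcal G)$. Let $\mathcal V$ be the set of $v\in\Gamma$ that meet this requirement and satisfy $|\log v|\le T$ and $-Q\le h(v)\le\ell$.

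\medskip
\noindent{\bf Step 1: Intervals.} To each $v\in\mathcal V$ attach the interval
\[
J(v)=\log v+\big[h(v),\,\max(-h(v),\ell)\big]\subset[-T-Q,\,T+Q].
\]
We claim that every collision in $\mathcal V$ satisfies
\[
|J(v)\cap J(v')|\le f_U(h(v)),\qquad\text{where } f_U(h)=\max\big(0,\,\ell-U-|h-U|\big).
\]
Write $h=h(v)$ and translate both intervals by $-\log v$. By \eqref{defineU}, the second interval now begins at $2U-h$, which exceeds $-h$. If $h<-\ell$, the intervals are therefore disjoint. Otherwise their intersection lies between $\max(h,2U-h)=U+|h-U|$ and $\ell$. This proves the claim.

In each fiber of $\psi$, the measure of the union of the intervals is at least the sum of their lengths minus the sum of their pairwise overlaps. Summing over the fibers gives
\begin{equation}\label{bonferroni}
2(T+Q)|H|\ge\sum_{v\in\mathcal V}|J(v)|-E,\qquad E=\sum_{\substack{\text{collisions}\\ v<v'\text{ in }\mathcal V}}f_U(h(v)).
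\end{equation}

\noindent{\bf Step 2: Moving prime factors.} Only collisions with $U<\ell$ contribute to $E$. Consider all collisions in $\Gamma$ with $U<\ell$ that have the same ratio $r/s$ as a given one. By \eqref{Upositive}, they correspond bijectively to the divisors $\delta$ of $rs$, through
\[
w=\frac{\gcd(\delta,s)}{\gcd(\delta,r)},\qquad w'=\frac{r/\gcd(\delta,r)}{s/\gcd(\delta,s)}.
\]
They all have $U=\log(r/k)$, and $h(w)=\log(\delta/k)$. Put two of them in the same \emph{class} if their divisors $\delta$ agree at all primes above $Z$. The classes partition the collisions with $U<\ell$.

Let $\mathcal C$ be a class containing a collision $v=a/b<v'=c/d$ that makes a positive contribution to $E$. Then $|h(v)|<\ell$, and the $Z$-smooth parts $m,m'$ of $ab,cd$ belong to $\mathcal G$. The $Z$-smooth part of $rs$ is $mm'$. So, as $(w,w')$ runs through $\mathcal C$, the number $h(w)$ runs through $h(v)+\log(d_0/m)$ with $d_0\mid mm'$. Moreover $|\log(w/v)|\le\log(mm')$, so that
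\[
|\log w|\le T+C_0,\qquad\text{where } C_0=2\log\max\mathcal G.
\]
Since $4\ell<3$, Lemma \ref{lemdivisors} gives $\Lambda>0$ such that, for every interval $I\subset[-\ell,3\ell]$, the number of members of $\mathcal C$ with $h(w)\in I$ is within $\eta\Lambda$ of $\Lambda|I|$.

We compare $f_U$ with
\[
g_U(h)=(\ell-h/2)\,\mathbf 1_{[2U,2\ell]}(h).
\]
Both functions have integral $(\ell-U)^2$ and values in $[0,\ell]$. For $t>0$, the set where either exceeds $t$ is an interval in $[-\ell,3\ell]$. Integrating over $t$, we see that the sums of $f_U(h(w))$ and of $g_U(h(w))$ over $\mathcal C$ are both within $\eta\ell\Lambda$ of $\Lambda(\ell-U)^2$. Also, at least $(\ell-\eta)\Lambda\ge\ell\Lambda/2$ members of $\mathcal C$ have $h(w)\in[2\ell,3\ell]$. Therefore
\begin{equation}\label{transport}
\sum_{(w,w')\in\mathcal C}f_U(h(w))\le\sum_{\substack{(w,w')\in\mathcal C\\ h(w)\ge2U}}\beta(h(w)),
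\end{equation}
where the weight
\[
\beta(h)=(\ell-h/2)\,\mathbf 1_{[0,2\ell]}(h)+4\eta\,\mathbf 1_{[2\ell,3\ell]}(h)
\]
does not depend on $\mathcal C$.

\medskip
\noindent{\bf Step 3: Counting the new collisions.} Say that $w'\in\Gamma$ \emph{covers} $w\in\Gamma$ if
\[
w'\ne w,\qquad\psi(w')=\psi(w),\qquad|\log(w'/w)|\le-h(w').
\]
By \eqref{defineU}, the condition $h(w)\ge2U$ in \eqref{transport} says exactly that $w'$ covers $w$. Each $w$ is covered by at most one fraction. Indeed, if $w'<w''$ both covered $w$, then $\log(w''/w')\le-h(w')-h(w'')$, contrary to $U(w',w'')>0$.

Inversion preserves $h$ and $|\log w|$. It exchanges the fractions covered by a larger fraction with those covered by a smaller one, and these two sets are disjoint. Only the first kind occurs in \eqref{transport}. Summing \eqref{transport} over the classes that contribute to $E$, and using \eqref{lattice}, we obtain
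\[
E\le\frac12\sum_{\substack{w\in\Gamma\\|\log w|\le T+C_0}}\beta(h(w))=\frac{6k(T+C_0)}{\pi^2}\left(\frac34-\frac\ell2+8\eta\right)+o(k).
\]
On the other hand, \eqref{lattice} and the sentences after it give
\[
\sum_{v\in\mathcal V}|J(v)|\ge(1-\eta)\frac{6kT}{\pi^2}\int_{-Q}^{\ell}\big(\max(-h,\ell)-h\big)e^h\,dh-o(k).
\]
As $Q\to\infty$, this integral tends to $(1+\ell)+(\frac32-\ell)=\frac52$. None of the error terms depends on $\varphi$. We substitute into \eqref{bonferroni}, divide by $2(T+Q)k$, and let $k\to\infty$, then $T\to\infty$, and finally $Q\to\infty$ and $\eta\to0$. The result is
\[
\liminf_{k\to\infty}\frac{|H|}{k}\ge\frac3{\pi^2}\left(\frac52-\frac34+\frac\ell2\right)=\frac{21+6\log2}{4\pi^2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thmasymptotic}
We have
\[
\frac{21+6\log2}{2\pi^2}\le\liminf_{k\to\infty}\frac{N(k)}{k}\le\limsup_{k\to\infty}\frac{N(k)}{k}\le2.
\]
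In particular, for all sufficiently large $k$, every group of order at most $1.274\,k$ that admits a group map on $[k]$ is abelian.
\end{theorem}

\begin{proof}
If $G$ is non-abelian, then $H$ is a proper subgroup and $|G|\ge2|H|$. The lower bound now follows from Lemma \ref{lemsubgroup}.

For the upper bound, let $k\ge3$ and let $q$ be the least prime above $k$. Reduction modulo $q$ is a group map into a cyclic group of order $q-1$, which embeds in the non-abelian dihedral group of order $2(q-1)$. By the prime number theorem, $q=(1+o(1))k$.
\end{proof}

\end{document}
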